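# Ideal conductance and diffusion of a particle in a fermionic bath at finite temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low frequency mobility of a particle coupled to a one-dimensional lattice gas of fermions of the same mass. For every nonzero interaction, temperature $T>0$ and chemical potential, we prove that the mean square displacement is $2TD\,t^2+2T\sigma_0\,t+o(t)$, with explicit and strictly positive $D$ and $\sigma_0$. Here $D$ is the charge stiffness proposed by Castella, Zotos and Prelovšek, and we show that the mean level curvature of a ring converges to it with an error $O(1/L)$. The coefficient $\sigma_0$ is the d.c. limit of the regular mobility, which finite size studies had indicated to vanish.

---

We prove that an integrable lattice system conducts ideally at all finite temperatures, and we calculate exactly the diffusion that accompanies its ballistic motion.

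Kohn [1] expressed the charge stiffness through the flux dependence of the ground state energy. Castella, Zotos and Prelovšek [2] extended this relation to $T>0$ and applied it to a particle in a fermionic bath. For equal masses they obtained a Bethe ansatz formula for $D(T)$, assuming the thermal distributions of the Bethe parameters. A later study of rings with up to 16 sites [3] indicated that the regular part of the mobility vanishes at zero frequency.

Conservation laws have since given lower bounds on the stiffness [4] and on diffusion constants [5]. Exact values are predicted by the thermodynamic Bethe ansatz and generalized hydrodynamics, both for the stiffness of the Hubbard chain [6] and for diffusion in integrable systems [7]. These predictions rest on the string hypothesis, hydrodynamic assumptions or form factor expansions. Direct calculations exist for infinite interaction [8]. For one impurity in the continuum, correlation functions have been written as rapidity integrals of Fredholm determinants [9], and so has the momentum relaxation at $T=0$ [10].

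Here we derive both transport coefficients of the model of Ref. [2] from its dynamics, at finite interaction and without such assumptions. To our knowledge neither had been established rigorously. We write the propagator as an integral of Gaussian fermion operators, whose long time behavior follows from elementary trace estimates.

***Linear response at $T>0$:*** Consider a tagged particle with position $X$ and current $j$, whose hopping carries a Peierls phase $\phi$. On a ring of $L$ sites the stiffness is defined by [2]

$$D_L=\tfrac12\sum_n p_n\,\epsilon_n''(0), \tag{1}$$

where the levels $\epsilon_n(\phi)$ are followed analytically and $p_n$ are their thermal weights.

In the Kubo formula the limit $L\to\infty$ is taken first. Let $\beta=1/T$ and $\langle j(t)j\rangle=\int e^{-i\omega t}C(d\omega)$. The real part of the mobility is the measure $\pi\omega^{-1}(1-e^{-\beta\omega})C(d\omega)$, which we write as $[2\pi D\delta(\omega)+\sigma_{\rm reg}(\omega)]d\omega$. At imaginary frequency,

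$$\sigma(i\gamma)=\frac{2D}{\gamma}+\frac1\pi\int\frac{\gamma\,\sigma_{\rm reg}(\omega)}{\gamma^2+\omega^2}\,d\omega . \tag{2}$$

We define the regular d.c. mobility $\sigma_0$ as the limit of the second term for $\gamma\downarrow0$.

The displacement $Y(t)=\int_0^tj(t')dt'$ satisfies $\langle Y(t)^2\rangle=\int2\omega^{-2}(1-\cos\omega t)C(d\omega)$. By detailed balance, the factor $\omega^{-1}(1-e^{-\beta\omega})$ may be replaced in (2) by $2\omega^{-1}\tanh(\beta\omega/2)=\beta+O(\omega^2)$. Therefore

$$\sigma(i\gamma)=\frac{\beta\gamma^2}{2}\int_0^\infty e^{-\gamma t}\langle Y(t)^2\rangle\,dt+O(\gamma). \tag{3}$$

***Model system:*** With both hopping amplitudes equal to one, the Hamiltonian is $H=H_d+H_0+Un_X$, where

$$H_d=-\sum_x(e^{i\phi}d^\dagger_{x+1}d_x+{\rm H.c.}),\qquad H_0=-\sum_x(c^\dagger_{x+1}c_x+{\rm H.c.}), \tag{4}$$

and $n_X$ is the fermion number at the site of the single $d$ particle. The bath is grand canonical, with chemical potential $\mu$. We fix $U\ne0$, $0<\beta<\infty$ and $\mu\in\mathbb R$. The flux is zero except when we discuss level curvatures.

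Put $\kappa=4/U$, $h(k)=-2\cos k$, $v(k)=2\sin k$, $f=(1+e^{\beta(h-\mu)})^{-1}$ and $\int_k=\int_{-\pi}^{\pi}dk/2\pi$. We parametrize the spin rapidity as $\Lambda=\kappa^{-1}\cot\lambda$ and define

$$m_\pm(k,\lambda)=e^{\pm i\lambda}-\kappa\sin\lambda\sin k,\qquad W=\frac{m_-}{m_+}=e^{-2i\theta},\qquad a=\partial_\lambda\theta=\frac1{m_+m_-}, \tag{5}$$

with $\theta(k,0)=0$. For real arguments $m_\pm$ never vanish, so $a$ lies between positive constants. We need four functions of period $\pi$ in $\lambda$:

$$\rho=\int_k fa,\qquad V=\frac1\rho\int_k fav,\qquad S=\frac1{\rho^2}\int_k f(1-f)\,a^2\,|v-V|, \tag{6}$$

$$w=\exp\Big(-\beta\mu+2\beta\int_k fv\theta\Big). \tag{7}$$

They describe the *regular* branch. The *bound* branch is obtained by replacing $(\kappa,\mu)$ with $(-\kappa,-\mu)$ and multiplying $w$ by $e^{-\beta U}$. For a function $g$ on the two branches let

$$\overline g=\frac1Z\sum_{\rm branches}\int_0^\pi\frac{d\lambda}\pi\,w\rho\,g, \tag{8}$$

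with $Z$ chosen so that $\overline1=1$. We prove the following three statements.

*a)* In the infinite system $Y(t)/t$ converges strongly to a conserved velocity operator. Its thermal distribution is that of $V$ under (8).

*b)* As $t\to\infty$,

$$\langle Y(t)^2\rangle=\overline{V^2}\,t^2+\overline S\,t+o(t). \tag{9}$$

By (2) and (3) it follows that

$$D=\tfrac12\beta\,\overline{V^2},\qquad \sigma_0=\tfrac12\beta\,\overline S . \tag{10}$$

*c)* For even $L\to\infty$, $D_L=D+O(1/L)$.

Both coefficients in (10) are finite and strictly positive. For $\sigma_0$ this is clear from (6). For $D$, pairing $k$ with $-k$ gives

$$\rho V=2\kappa\sin2\lambda\int_k f\sin^2k\;a(k,\lambda)\,a(-k,\lambda), \tag{11}$$

which vanishes only when $\sin2\lambda=0$.

***Infinite chain:*** Let $\mathfrak A$ be the $C^*$-algebra of number conserving quasilocal bath observables, and $\langle\cdot\rangle_0$ the free Fermi state. An operator $B$ has a kernel $B_{xy}=\langle x|B|y\rangle$ in the position of the particle. Let $\mathcal K$ be the completion of the finitely supported sequences $\psi_x\in\mathfrak A$ in the norm $\|\psi\|^2=\sum_x\langle\psi_x^\dagger\psi_x\rangle_0$.

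Translation invariant kernels with entries in $\mathfrak A$ act on $\mathcal K$ by $(B\psi)_x=\sum_yB_{xy}\psi_y$. Those of finite range generate a von Neumann algebra $\mathcal M$. By Fejér summation, $\mathcal M$ contains all the bounded ones.

The vector $\Omega_x=\delta_{x0}$ is cyclic for $\mathcal M$ and satisfies the KMS condition for the generator $[H_0,\cdot\,]$. The full generator $\mathcal L=[H_0,\cdot\,]+H_d+Un_X$ differs from it by a self-adjoint element of $\mathcal M$. Araki's perturbation theorem [11] then states that $e^{-\beta\mathcal L/2}\Omega$ is cyclic and separating, and defines a KMS state for $B(t)=e^{it\mathcal L}Be^{-it\mathcal L}$. Thus, with $z=t-i\beta/2$ and $\psi_t=e^{-iz\mathcal L}\Omega$, the state

$$\langle B\rangle=(\psi_t,B\psi_t)/\|\psi_t\|^2,\qquad B\in\mathcal M, \tag{12}$$

is faithful and independent of $t$.

The components of $\psi_t$ are $K_{x0}(z)$, where $K(z)=e^{-izH}e^{izH_0}$. For every complex $z$, the Dyson series of $K$ in $H_d+Un_X$ converges in the norm $\sum_xe^{|x|}\|K_{x0}\|$. On the ring the same expansions converge uniformly in $L$, and their free expectations converge term by term. Hence (12) gives the thermodynamic limit of the current correlations.

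We shall calculate in Fock space, with finitely many fermions on the infinite chain. Since $\mathfrak A$ acts faithfully there, identities between norm convergent sums of kernels remain true on $\mathcal K$. So do inequalities between finite sections of kernels. Both are also preserved by the particle-hole automorphism $\mathcal C:c_x\mapsto(-1)^xc_x^\dagger$. It commutes with the free evolution, reverses $\mu$ in $\langle\cdot\rangle_0$, and gives

$$K(z;U)=e^{-izU}\,\mathcal CK(z;-U). \tag{13}$$

Functions of $k$ act on $\ell^2(\mathbb Z)$ as Fourier multipliers. For a one-particle operator $B$, let $\Gamma(B)=B\otimes\dots\otimes B$ on each fermion number sector. This map is multiplicative, and

$$c_x\Gamma(B)=\Gamma(B)\sum_yB_{xy}c_y,\qquad \delta\Gamma(B)=\sum_{x,y}\delta B_{xy}\,c_x^\dagger\Gamma(B)c_y . \tag{14}$$

The formula for the first variation is exact when $\delta B$ has rank one. If $B-1$ is trace class, then $\Gamma(B)$ belongs to $\mathfrak A$, depends analytically on $B$, and

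$$\langle\Gamma(B)\rangle_0=\det[1+f(B-1)]. \tag{15}$$

***Bethe ansatz analysis:*** The Bethe wavefunctions of this model are single determinants [12]. We use this fact in operator form. Define

$$F_X(\lambda)=\Gamma(M_X)\,c_X,\qquad M_X=\cos\lambda-\kappa\sin\lambda\sin k+i\sin\lambda\;{\rm sgn}(x-X),$$

with ${\rm sgn}\,0=0$. By (14), $F_X$ does not depend on the diagonal entry of $M_X$ at the site $X$. Writing $\Pi=c_X^\dagger\Gamma(M_X)c_X(c_{X+1}-c_{X-1})$, we find from (14)

$$\begin{aligned}F_{X+1}+F_{X-1}&=\Gamma(M_X)(c_{X+1}+c_{X-1})-i\sin\lambda\;\Pi,\\ [H_0,F_X]&=\Gamma(M_X)(c_{X+1}+c_{X-1})+i\sin\lambda\;\Pi,\\ n_XF_X&=-\tfrac i2\kappa\sin\lambda\;\Pi .\end{aligned}$$

Since $U\kappa=4$, these give

$$-F_{X+1}-F_{X-1}+[H_0,F_X]+Un_XF_X=0. \tag{16}$$

From now on take ${\rm sgn}\,0=1$, and let $\chi_X$ project on the sites $x<X$. We normalize $F_X$ as

$$O_X=F_X\,\Gamma(m_+^{-1})=\Gamma\big(1+\chi_X(W-1)\big)\,c(e_X),\qquad e_X=m_-^{-1}\delta_X, \tag{17}$$

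where $c(e)$ annihilates the orbital $e$. The column $O=(O_X)_X$ is a bounded map from states of $n$ fermions to states of the particle and $n-1$ fermions. Equation (16) says that $HO=OH_0$.

We next calculate scalar products. Outside row and column $X$, the matrix $M_X(\lambda)^\dagger M_X(\lambda')$ agrees with

$$B_X=m_-(\lambda)m_+(\lambda')+2i\sin(\lambda-\lambda')\chi_X .$$

That row and column do not contribute between $c_X^\dagger$ and $c_X$, so $F_X(\lambda)^\dagger F_X(\lambda')=c_X^\dagger\Gamma(B_X)c_X$. For $\lambda=\lambda'$ this gives

$$O_X^\dagger O_X=c^\dagger(e_X)c(e_X)\equiv q_X,\qquad\langle q_X\rangle_0=\rho . \tag{18}$$

Otherwise (14) gives $\Gamma(B_{X+1})-\Gamma(B_X)=2i\sin(\lambda-\lambda')\,c_X^\dagger\Gamma(B_X)c_X$, and the sum over $X$ telescopes:

$$O(\lambda)^\dagger O(\lambda')=\frac{1-\Gamma\big(W(\lambda)^{-1}W(\lambda')\big)}{2i\sin(\lambda'-\lambda)} . \tag{19}$$

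We claim that $E=\int_0^\pi O(\lambda)O(\lambda)^\dagger\,d\lambda/\pi$ is a projection. As a function of $e^{-2i\lambda}$, $e^{-i\lambda}m_+$ has no zero in the closed unit disc. Hence $O(\lambda)$ contains only the Fourier modes $e^{-ip\lambda}$ with $p$ odd and positive. Similarly $O\,\Gamma(W^{-1})=F\,\Gamma(m_-^{-1})$ contains only the modes $e^{ip\lambda}$. For such $p$,

$${\rm p.v.}\int_0^\pi\frac{d\lambda}\pi\,\frac{e^{\mp ip\lambda}}{2i\sin(\lambda'-\lambda)}=\pm\tfrac12e^{\mp ip\lambda'} .$$

Each term of (19) therefore contributes $\frac12O(\lambda')$ to $EO(\lambda')$. Thus $EO=O$ and $E^2=E$.

The kernel of $EK(z)$ is $\int_0^\pi\Psi_{xy}\,d\lambda/\pi$, where

$$\Psi_{xy}(\lambda,z)=O_x\,e^{-izH_0}\,O_y^\dagger\,e^{izH_0}. \tag{20}$$

We have $c(e)c^\dagger(e')=1+(e,e')-\Gamma(1+|e'\rangle\langle e|)$. Also, $\chi_x-\chi_y$ and the commutators of $\chi_x$ with smooth multipliers are trace class. Hence $\Psi_{xy}$ is a linear combination of two operators $\Gamma(B)$ with $B-1$ trace class. It belongs to $\mathfrak A$, has period $\pi$ in $\lambda$, and is analytic near all real $\lambda$ and $\kappa$, including $\kappa=0$.

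As in Ref. [2], we obtain the remaining states by the particle-hole transformation. Their completeness is the identity

$$E(\kappa)+\mathcal CE(-\kappa)=1. \tag{21}$$

To prove it, expand $E=\sum_lE_l\kappa^l$. At $\kappa=0$ we have $O_xO_y^\dagger=c_x\,e^{-2i\lambda(\nu_x-\nu_y)}c_y^\dagger$, where $\nu_x$ counts the fermions to the left of $x$. For $x\ne y$ the integer $\nu_x-\nu_y$ in this expression is nonzero, so the integral over $\lambda$ vanishes. Hence $E_0=1-n_X$. The equations $[H,E]=0$ and $E^2=E$ give

$$4[n_X,E_l]=-[H_d+H_0,E_{l-1}],\qquad E_l=\sum_{l'=0}^lE_{l'}E_{l-l'} .$$

The first fixes the off-diagonal blocks of $E_l$ with respect to $n_X$, and the second fixes its diagonal blocks. The $E_l$ are therefore uniquely determined kernels of finite range, with local entries. The coefficients of $1-\mathcal CE(-\kappa)$ satisfy the same recursion with the same initial term. The two Taylor series agree, and analyticity of each kernel entry proves (21) for all real $\kappa$.

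Together with (13), this gives the propagator for all complex times:

$$K_{xy}(z)=\int_0^\pi\frac{d\lambda}\pi\Big[\Psi_{xy}(\lambda,z;\kappa)+e^{-izU}\,\mathcal C\Psi_{xy}(\lambda,z;-\kappa)\Big]. \tag{22}$$

For a continuous function $g$ on the regular branch put $Q_g=\int_0^\pi g\,OO^\dagger d\lambda/\pi$. On the bound branch take the image under $\mathcal C$ of this operator at $-\kappa$, and for general $g$ add the two contributions. The map $g\mapsto Q_g$ is positive, $Q_1=1$ by (21), and each $Q_g$ is a conserved element of $\mathcal M$. The kernel of $Q_gK(z)$ is (22) with $g$ inserted.

Below we calculate on the regular branch. The bound branch follows from (13), with the factor $|e^{-izU}|^2=e^{-\beta U}$ for $z=t-i\beta/2$.

***Thermal weights:*** For $A=1$ or $A=c^\dagger(e)c(e')$ we show that

$$\langle O_0\,A\,e^{-\beta H_0}O_0^\dagger\,e^{\beta H_0}\rangle_0=w\,\langle q_0A\rangle_0 . \tag{23}$$

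The unitary $N=\exp(-2i\chi_0\theta\chi_0)$ differs from $1+\chi_0(W-1)$ by a trace class operator. Hence $O_0=\Gamma(N)\,o$, where $o$ is quasilocal, removes one fermion, and satisfies $o^\dagger o=q_0$. Put $b=e^{-\beta(h-\mu)}$. If $B-1$ is trace class, (15) gives

$$\begin{aligned}\langle\Gamma(N)\Gamma(B)e^{-\beta H_0}\Gamma(N)^\dagger e^{\beta H_0}\rangle_0&=\det[N(1+Bb)N^{-1}(1+b)^{-1}]\\&=\langle\Gamma(B)\rangle_0\,\det[N(1+b)N^{-1}(1+b)^{-1}].\end{aligned}$$

For bounded operators with trace class commutator, $\det(e^{A_1}e^{A_2}e^{-A_1}e^{-A_2})=e^{{\rm tr}[A_1,A_2]}$ [13]. For smooth multipliers, summation over sites gives

$${\rm tr}\,[\chi_0,g_1]g_2=-i\int_kg_1'g_2 . \tag{24}$$

The last determinant is therefore $\exp[-2\int_k\theta\,\partial_k\ln(1+b)]=\exp(2\beta\int_kfv\theta)$.

By linearity we may replace $\Gamma(B)$ with $oAe^{-\beta H_0}o^\dagger e^{\beta H_0}$. The free KMS condition gives its expectation as $e^{-\beta\mu}\langle o^\dagger oA\rangle_0$. This proves (23).

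Taking $A=1$ gives $\langle\Psi_{00}(\lambda,-i\beta)\rangle_0=w\rho$. Since $(\psi_t,Q_g\psi_t)=\langle[Q_gK(-i\beta)]_{00}\rangle_0$, we obtain

$$\|\psi_t\|^2=Z,\qquad\langle Q_g\rangle=\overline g . \tag{25}$$

Now take $z=t-i\beta/2$ and $A=e^{i\bar zH_0}q_xe^{-i\bar zH_0}$. The determinant (15) is invariant under complex free time translations, so

$$\langle\Psi_{x0}^\dagger\Psi_{x0}\rangle_0=w\,\langle q_0A\rangle_0\longrightarrow w\rho^2\qquad(t\to\infty), \tag{26}$$

uniformly in $x$. Indeed, by Wick's theorem the connected part is a product of two integrals $\int_kg\,e^{\pm i(kx-ht)}$ with smooth $g$. Each is $O(t^{-1/3})$ by van der Corput's lemma.

***Long time limit:*** Let $t\ge1$, $z=t-i\beta/2$, $\ell=t+|x|$ and $\xi=x-V(\lambda)t$. We study the overlap

$$G(\eta)=\big\langle\Psi_{x0}(\lambda-\eta/2,z)^\dagger\,\Psi_{x0}(\lambda+\eta/2,z)\big\rangle_0 .$$

The positive constants $c,C,\delta$ below are independent of $\lambda,x,t$. We establish three estimates. For real $|\eta|\le\pi/2$,

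$$|G|\le Ce^{-c\ell\eta^2}. \tag{27}$$

The function $G$ continues analytically to $|\eta|\le2\delta$, where

$$|G|\le C\exp\big[2\rho\xi\,{\rm Im}\,\eta-c\ell({\rm Re}\,\eta)^2+C\ell({\rm Im}\,\eta)^2\big]. \tag{28}$$

Finally, if $t\to\infty$ with $\xi/\sqrt t\to\zeta$ and $y$ fixed,

$$G(y/\sqrt t)\longrightarrow w\rho^2\exp(-2i\rho\zeta y-2\rho^2Sy^2). \tag{29}$$

To prove them, put $P=\chi_x$, $P'=e^{-ith}\chi_0e^{ith}$ and $\Delta=P-P'$. Since $\|[h,\chi_0]\|_1=2$, we have $\|\Delta\|_1\le2\ell$. For a smooth multiplier $g$,

$${\rm tr}\,g\Delta=\int_kg\,(x-vt),\qquad{\rm tr}\,g\Delta^2=\int_kg\,|x-vt|+O(\sqrt\ell). \tag{30}$$

The first formula follows from (24) by differentiating in $t$. For the second, the momentum kernel of $\Delta$ satisfies

$$|\Delta(k,k')|^2=\frac{\sin^2\frac12[\Phi(k)-\Phi(k')]}{\sin^2\frac12(k-k')},\qquad\Phi=kx-h(k)t .$$

The region $|k-k'|>\ell^{-1/2}$ contributes $O(\sqrt\ell)$. In the remaining region, linearizing $\Phi$ changes the integrand by $O(\ell)$ and the integral by $O(\sqrt\ell)$. What remains is Fejér's integral, equal to $|\Phi'(k)|$ up to the same error. In particular ${\rm tr}\,\Delta^2\ge c\ell-C$.

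Write $\approx$ for equality up to an operator that is analytic in $\eta$ and uniformly bounded in trace norm. In this sense the multipliers $f$, $W$, $\theta$ and $e^{\pm\beta h/2}$ commute with $P$ and $P'$, because the trace norms of their commutators do not depend on $x$ or $t$.

Let the indices 1 and 2 refer to $\lambda+\eta/2$ and $\lambda-\eta/2$. By (17) and (20), $G$ is a sum of four determinants (15) with bounded analytic coefficients. In each of them

$$B\approx[1+P'(W_2-1)]\,[1+P(u-1)]\,[1+P'(W_1^{-1}-1)],\qquad u=W_1/W_2 .$$

Conjugate inside the determinant by $\exp(-2iP'\theta_2)\approx1+P'(W_2-1)$. The determinant becomes $\det(1+\mathcal T+\mathcal R)$, where $\mathcal R\approx0$ and

$$\mathcal T=f(u-1)\,P\Delta-f(u^{-1}-1)\,(1-P)\Delta . \tag{31}$$

For trace class $A$ one has $|\det(1+A)|\le\exp({\rm Re\,tr}A+\frac12\|A\|_2^2)$ [14]. As $\mathcal T$ is uniformly bounded in operator norm,

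$$|G|\le C\exp\big({\rm Re\,tr}\,\mathcal T+\tfrac12\|\mathcal T\|_2^2\big). \tag{32}$$

The operator $\Delta^2$ commutes with $P$, and

$$P\Delta P=P\Delta^2,\qquad-(1-P)\Delta(1-P)=(1-P)\Delta^2 .$$

Inserting the right-hand projections into the two terms of ${\rm tr}\,\mathcal T$ changes it by $O(1)$. For real $\eta$ we have $|u|=1$, so the exponent in (32) equals

$$-\tfrac12\,{\rm tr}\,f(1-f)|u-1|^2\Delta^2+O(1).$$

Since $|u-1|=2\sqrt{a_1a_2}\,|\sin\eta|$, this proves (27).

For small complex $\eta$ we have $u=\exp[-2ia\eta+O(\eta^3)]$. Thus

$$\mathcal T=-2i\eta fa\Delta-2\eta^2fa^2(2P-1)\Delta+O(\eta^3)\Delta,$$

and, with errors $O(|\eta|^2+\ell|\eta|^3)$,

$$\begin{aligned}{\rm tr}\,\mathcal T&=-2i\rho\xi\eta-2\eta^2\,{\rm tr}\,fa^2\Delta^2,\\ {\rm tr}\,\mathcal T^2&=-4\eta^2\,{\rm tr}\,f^2a^2\Delta^2,\\ \|\mathcal T\|_2^2&=4|\eta|^2\,{\rm tr}\,f^2a^2\Delta^2 .\end{aligned} \tag{33}$$

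Inserting these into (32) gives (28) for small enough $\delta$.

For (29), factor each determinant as $\det(1+\mathcal T)\det[1+(1+\mathcal T)^{-1}\mathcal R]$. We have $\|\mathcal T\|=O(\eta)$, and Cauchy's estimate gives $\|\mathcal R(\eta)-\mathcal R(0)\|_1=O(\eta)$. Hence

$$G(\eta)=[G(0)+O(\eta)]\,\exp\big[{\rm tr}\,\mathcal T-\tfrac12{\rm tr}\,\mathcal T^2+O(\ell|\eta|^3)\big].$$

Equations (26), (30) and (33) now give (29).

We next sum over the position of the particle. For a real analytic function $g$ on the regular branch,

$$\|Q_g\psi_t\|^2=\frac1{\pi^2}\int_0^\pi d\lambda\sum_x\int_{-\pi/2}^{\pi/2}d\eta\;g(\lambda+\tfrac\eta2)\,g(\lambda-\tfrac\eta2)\,G(\eta). \tag{34}$$

Replacing $g$ with $x-tV$ gives the squared norm of the vector

$$R_t=XE\psi_t-tQ_V^{\rm reg}\psi_t,$$

where $Q_V^{\rm reg}$ is the regular part of $Q_V$.

Shift the segment $|\eta|\le\delta$ to ${\rm Im}\,\eta=-c_1\xi/\ell$, with $c_1$ small. This is possible because $|\xi|\le2\ell$. On the shifted segment, (28) gives $|G|\le C\exp[-c\xi^2/\ell-c\ell({\rm Re}\,\eta)^2]$. On the rest of the contour $|G|\le Ce^{-c\ell}$. Moreover $|x-tV(\lambda\pm\eta/2)|\le C(|\xi|+\ell|{\rm Re}\,\eta|)$.

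The $\eta$ integral in (34) is therefore bounded by $C\ell^{-1/2}e^{-c\xi^2/\ell}$. For $R_t$ there is an additional factor $\ell+\xi^2$. Put $\zeta=\xi/\sqrt t$. Since $t\le\ell\le3t+|\xi|$, the two bounds are at most $Ct^{-1/2}e^{-c|\zeta|}$ and $Ct^{1/2}e^{-c|\zeta|}$, respectively.

We may thus apply dominated convergence, first in $y=\eta\sqrt t$ by (27), and then in $\zeta$ and $\lambda$. The basic integral is

$$\int dy\;e^{-2i\rho\zeta y-2\rho^2Sy^2}=\frac\pi\rho\,\frac{e^{-\zeta^2/2S}}{\sqrt{2\pi S}} .$$

For $\|R_t\|^2/t$ the integrand has the additional limiting factor $\zeta^2-V'(\lambda)^2y^2/4$. The $y^2$ term yields a second derivative in $\zeta$, which integrates to zero. We find

$$\|Q_g\psi_t\|^2\to\int_0^\pi\frac{d\lambda}\pi\,w\rho\,g^2,\qquad\frac{\|R_t\|^2}{t}\to\int_0^\pi\frac{d\lambda}\pi\,w\rho\,S . \tag{35}$$

The same holds on the bound branch, with a vector $\tilde R_t$.

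The first norm in (35) is independent of $t$. Comparison with (25) gives $\langle Q_g^2\rangle=\langle Q_{g^2}\rangle$. Kadison's inequality for positive unital maps gives $Q_g^2\le Q_{g^2}$, so faithfulness implies $Q_g^2=Q_{g^2}$.

Taking $g=1$ on one branch shows that $E$ and $1-E$ are projections on $\mathcal K$. By positivity they support the $Q_g$ of their respective branches. Thus $Q_g^2=Q_{g^2}$ for every real analytic $g$ on the two branches, and polarization gives $Q_g^n=Q_{g^n}$. In particular,

$$\langle Q_V^n\rangle=\overline{V^n},\qquad n=1,2,\dots \tag{36}$$

It remains to combine the two branches. We have

$$E(X-tQ_V)\psi_t=R_t-[X,E]\psi_t,\qquad(1-E)(X-tQ_V)\psi_t=\tilde R_t+[X,E]\psi_t .$$

The norm of $[X,E]\psi_t$ is finite by the bounds above. It is independent of $t$ by (12), being the limit as $p\to0$ of $\|(e^{ipX}Ee^{-ipX}-E)\psi_t\|/|p|$, where the operator in parentheses belongs to $\mathcal M$. Orthogonality and (35) now give

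$$\|(X-tQ_V)\psi_t\|^2=Z\,\overline S\,t+o(t).$$

Since $e^{it\mathcal L}Xe^{-it\mathcal L}=X+Y(t)$ and $\|X\psi_0\|<\infty$, we conclude that

$$\big\langle[Y(t)-tQ_V]^2\big\rangle=\overline S\,t+o(t). \tag{37}$$

The uniformly bounded operators $Y(t)/t$ therefore converge to $Q_V$ on a separating vector, and hence strongly. With (36) this proves *a)*.

Stationarity gives $\langle Q_VY(t)\rangle=t\langle Q_Vj\rangle$. Dividing by $t$ and letting $t\to\infty$ identifies the coefficient as $\langle Q_V^2\rangle$. Expanding the square in (37) proves *b)*.

***Level curvatures:*** We return to a ring with $L$ even, $L\ge4$ and $L>4|\kappa|$. Equation (5) gives $\partial_k\theta=\kappa\cos k\sin^2\theta$. Hence each of the equations

$$Lk_I+2\theta(k_I,\lambda)=2\pi I,\qquad I=0,\dots,L-1, \tag{38}$$

has a unique real root, analytic in $\lambda$ and $\kappa$. Its derivative is $\partial_\lambda k_I=-2\alpha_I/L$, where $\alpha_I=a/(1+2\partial_k\theta/L)$ evaluated at $k_I$.

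Choose a set $\mathcal I$ of $n\ge1$ roots. For $X\le x_i<X+L$, form the $n\times n$ determinant with first row $e^{ik_IX}/m_+(k_I)$ and remaining rows $e^{ik_Ix_i}$. Extend it periodically in each fermion coordinate $x_i$.

Since $e^{ik_IL}=W(k_I)$, this function agrees for $X-L\le x_i<X+L$ with $O_X$ applied to a Slater determinant of plane waves. Equation (16) is a finite difference identity, so the function solves the Schrödinger equation with energy $\epsilon=\sum_{\mathcal I}h(k_I)$. After multiplication by $e^{i\phi X}$ it solves the equation with flux, and it is periodic in $X$ if

$$\sum_{I\in\mathcal I}\theta(k_I,\lambda)=\pi J+\tfrac12L\phi,\qquad J=0,\dots,n-1 . \tag{39}$$

These are the Lieb-Wu equations [15] used in Ref. [2]. Put $A=\sum_{\mathcal I}\alpha_I$ and $B=\sum_{\mathcal I}\alpha_Iv(k_I)$. The left side of (39) has derivative $A>0$ in $\lambda$, and increases from $0$ to $n\pi$ on $[0,\pi]$. Each $J$ thus gives one analytic solution, with

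$$\epsilon'(\phi)=-B/A . \tag{40}$$

These levels and their particle-hole images exhaust the spectrum. To see this, set $\kappa=0$, where $\theta=\lambda$, and take all coordinates in $\{0,\dots,L-1\}$. Up to the phase $e^{i\phi X-i\lambda}$, the wavefunction is $e^{-2i\lambda\nu_X}$ times a Slater determinant in $X,x_1,\dots,x_{n-1}$.

For each $J$ these determinants form a basis of the antisymmetric functions. The factors $e^{-2i\lambda_J\nu}$, with $0\le J,\nu<n$, form an invertible Vandermonde matrix. The wavefunctions are therefore a basis of the states with $n_X=0$. Their particle-hole images, taken at $-\kappa$, are a basis of the states with $n_X=1$.

By analyticity the whole family is a basis except at isolated values of $\kappa$. By continuity its energies are the roots of the characteristic polynomial, with multiplicity, at those values too.

We now sum $(\epsilon')^p$, for $p=0$ and $2$, over the regular levels at $\phi=0$ with weights $e^{-\beta[\epsilon-\mu(n-1)]}$. For fixed $\mathcal I$, the solutions $\lambda_J$ have unit spacing in the measure $A\,d\lambda/\pi$. The functions $\epsilon$ and $B/A$ have uniformly bounded derivatives in $\lambda$.

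Replacing the sum over $J$ by an integral therefore costs at most a constant times the weight at $\lambda=0$. Summed over $\mathcal I$, this error is $O(\Xi_L)$, where $\Xi_L$ is the free grand partition function. The result is

$$e^{-\beta\mu}\int_0^\pi\frac{d\lambda}\pi\,\prod_{I}\big[1+b(k_I)\big]\;\mathbb E\big[A\,(B/A)^p\big]+O(\Xi_L). \tag{41}$$

In the average $\mathbb E$, each $I$ belongs to $\mathcal I$ independently with probability $f(k_I)$, and the empty set contributes zero.

By (38), the product in (41) equals $\Xi_L\exp[2\beta\int_kfv\theta+O(1/L)]$. The means of $A$ and $B$ are $L\rho+O(1)$ and $L\rho V+O(1)$, and their variances are $O(L)$. Write

$$B^2/A=2VB-V^2A+(B-VA)^2/A .$$

The last term has mean $O(1)$. For $A\ge L\rho/2$ this follows from the variances. The opposite event has probability $O(1/L)$, and the term is always $O(L)$. Hence (41) equals

$$L\,\Xi_L\Big[\int_0^\pi\frac{d\lambda}\pi\,w\rho\,V^p+O(1/L)\Big].$$

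Adding the bound levels gives $\sum_np_n\epsilon_n'(0)^2=\overline{V^2}+O(1/L)$.

Finally, differentiating the partition function $Z_L(\phi)$ twice gives, as in Ref. [3],

$$D_L=\frac\beta2\sum_np_n\,\epsilon_n'(0)^2-\frac{Z_L''(0)}{2\beta Z_L(0)} .$$

In the expansion of $Z_L$ in $H_d$, only paths that wind around the ring depend on $\phi$. By Hölder's inequality the bath trace along any path is at most $e^{\beta|U|}\Xi_L$ in modulus. Therefore

$$|Z_L''(0)|\le L\,\Xi_L\,e^{\beta|U|}\sum_{m\ge L}m^2\frac{(2\beta)^m}{m!}.$$

Since $Z_L(0)=L\,\Xi_L[Z+O(1/L)]$, the last term in $D_L$ vanishes faster than exponentially. This proves *c)*.

***Comments:*** The exponent in (7) contains the correlation energy $-2\int_kfv\theta$ of Ref. [2], and an integration by parts turns the curvature formula given there into the first equation of (10). Statements *b)* and *c)* establish this value with the limits of long time and large volume taken in either order.

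The function $S$ has the form expected from the kinetic picture of integrable diffusion [7]. A fermion of momentum $k$ that crosses the trajectory displaces the particle by a distance $a/\rho$. The number of crossings fluctuates, with variance rate $f(1-f)|v-V|\,dk/2\pi$. Equation (37) proves that this accounts for the whole term linear in time.

Since $\sigma_0>0$, the vanishing low frequency mobility inferred from small rings in Ref. [3] does not persist in the thermodynamic limit. At strong repulsion it is the stiffness that disappears. With the density $n_0=\int_kf$, Eqs. (6), (10) and (11) give, for $U\to+\infty$,

$$D\sim\frac{16\beta}{U^2n_0^2}\Big(\int_kf\sin^2k\Big)^2,\qquad\sigma_0\to\frac{f(0)-f(\pi)}{2\pi n_0^2}.$$

The d.c. value $\sigma_0$ is established in the sense of Eq. (2); we have not proved that $\sigma_{\rm reg}(\omega)$ is continuous. The cancellation in (16) requires equal masses, and the vanishing of $D$ for unequal masses, suggested numerically in Ref. [2], is not proved here.

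---

[1] W. Kohn, Phys. Rev. **133**, A171 (1964).

[2] H. Castella, X. Zotos and P. Prelovšek, Phys. Rev. Lett. **74**, 972 (1995).

[3] H. Castella and X. Zotos, Phys. Rev. B **54**, 4375 (1996); arXiv:cond-mat/9603088.

[4] X. Zotos, F. Naef and P. Prelovšek, Phys. Rev. B **55**, 11029 (1997); T. Prosen, Phys. Rev. Lett. **106**, 217206 (2011); E. Ilievski and T. Prosen, Commun. Math. Phys. **318**, 809 (2013).

[5] T. Prosen, Phys. Rev. E **89**, 012142 (2014); B. Doyon, J. Stat. Phys. **186**, 25 (2022).

[6] S. Fujimoto and N. Kawakami, J. Phys. A **31**, 465 (1998); E. Ilievski and J. De Nardis, Phys. Rev. B **96**, 081118 (2017).

[7] J. De Nardis, D. Bernard and B. Doyon, Phys. Rev. Lett. **121**, 160603 (2018); S. Gopalakrishnan, D. A. Huse, V. Khemani and R. Vasseur, Phys. Rev. B **98**, 220303 (2018).

[8] O. Gamayun, A. Hutsalyuk, B. Pozsgay and M. B. Zvonarev, SciPost Phys. **15**, 073 (2023); S. Liu, Y. Ma, H. J. Changlani, P. W. Phillips and B. A. Bernevig, arXiv:2604.02426.

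[9] O. Gamayun, A. G. Pronko and M. B. Zvonarev, arXiv:1410.1502 and arXiv:1511.05922; O. Gamayun, M. Panfil and F. T. Sant'Ana, arXiv:2202.07657 and arXiv:2308.06482.

[10] F. T. Sant'Ana, arXiv:2611.32280. For the final velocity see O. Gamayun *et al.*, Phys. Rev. Lett. **120**, 220605 (2018).

[11] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997), Theorem 5.4.4 and Corollary 5.4.5.

[12] J. B. McGuire, J. Math. Phys. **6**, 432 (1965); D. M. Edwards, Prog. Theor. Phys. Suppl. **101**, 453 (1990); H. Castella and X. Zotos, Phys. Rev. B **47**, 16186 (1993).

[13] The Pincus-Helton-Howe formula; see J. W. Helton and R. E. Howe, in Lecture Notes in Mathematics **345** (Springer, 1973), p. 141.

[14] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, 2005), Chap. 9.

[15] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).
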